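# Site and bond memory in variable-order fractional diffusion equations: continuum limits and a sharp positivity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generalized master equations on irregular lattices whose sites and bonds both carry position-dependent power-law memory. Their continuum limits include the Itô ($\theta=0$), Stratonovich ($\theta=1/2$) and Hänggi–Klimontovich ($\theta=1$) forms of the variable-order time-fractional diffusion equation. We prove convergence with an explicit error for measurable coefficients, and determine which limits describe probabilities. If the order $\alpha(x)$ varies, only the Itô form is a limit of nearest-neighbor continuous time random walks. On an interval the other forms may still keep the density nonnegative, and we find a necessary and sufficient condition on the profile $\alpha(x)$ for this to hold with every diffusion coefficient. For orders in $[\alpha_-,\alpha_+]$ the sharp threshold is $\alpha_++\theta(\alpha_+-\alpha_-)\le1$, with one exception: the Stratonovich form between reflecting walls is always nonnegative. In higher dimensions any variation of the order allows negative densities unless $\theta=0$. Two examples are worked out: a layered system with a negative long-time tail, and the Stratonovich equation, which is solvable for every $\alpha(x)$.

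## I. Introduction

Subdiffusion in a medium whose trapping properties change from place to place is commonly described by a time-fractional equation of position-dependent order $\alpha(x)$. This equation was obtained from continuous time random walks (CTRWs) in Ref. [1]. Its derivation as a scaling limit was taken up in Refs. [2–5], its well-posedness in Ref. [6], and the underlying process in Ref. [7]. Roth and Sokolov [3] obtained it by refining a regular lattice at fixed local diffusion coefficient $K(x)$, derived the matching conditions at an interface (see also [8]), and solved it for two profiles.

These works concern the Itô ordering of the operators, $\partial_x^2K\,{}_0D_t^{1-\alpha(x)}$. Reference [3] mentions a second refinement, with a common waiting-time scale and an irregular lattice, but leaves it aside. For normal diffusion that scheme gives the Stratonovich equation. Fedotov and Han [9] obtained a third ordering, $\partial_xK\,{}_0D_t^{1-\alpha(x)}\partial_x$, from a master equation with memory on the bonds. For normal diffusion all these orderings are legitimate [10], and a position-independent memory can be added to each by subordination [11]. For variable order they are known to be inequivalent [9,12], but we know of no result saying which of them describe probabilities.

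Here we treat all orderings together. We first extend the continuum limit of Ref. [3] to irregular lattices with site and bond memory. We then prove a converse, which singles out the equation of Ref. [3] among the limits, and show that the second refinement has no limit of this kind. Our main result is an exact criterion for nonnegativity of the density. All results are analytical.

## II. From the master equation with site and bond memory to the diffusion equation

### A. Lattice equation and its interpretations

Laplace transforms in time carry a hat. A medium on $[0,L]$ is described by a capacity and a resistance per unit length,

$$m(x,s)=u(x)\,s^{\mu(x)},\qquad r(x,s)=v(x)\,s^{\nu(x)}.\tag{1}$$

The four profiles are only assumed measurable. The amplitudes $u,v$ lie between two positive constants, and

$$0\le\mu\le\mu_+,\qquad 0\le\nu\le\nu_+,\qquad \mu_++\nu_+\le1 .$$

The local order is $\alpha=\mu+\nu$, and the local diffusion coefficient is $K=1/(uv)$.

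Divide the interval into cells $I_1,\dots,I_N$ of lengths at most $a$, with a site $x_i$ inside each, and put $x_0=0$, $x_{N+1}=L$. The lattice has its own profiles $\mu^a,\nu^a,u^a,v^a$, which obey the same bounds. Let $\Delta$ be the sum of their $L^1$ distances from $\mu,\nu,u,v$. With $m^a,r^a$ defined as in Eq. (1), set

$$m_i=\int_{I_i}m^a\,dx,\qquad r_i=\int_{x_i}^{x_{i+1}}r^a\,dx .$$

The generalized master equation (GME) for the site probabilities is

$$s\hat P_i-P_i(0)=J_{i-1}-J_i,\qquad J_i=\frac{F_i-F_{i+1}}{r_i},\qquad F_i=\frac{s\hat P_i}{m_i}.\tag{2}$$

Here $P_i(0)=p_0(I_i)$ for a probability measure $p_0$. Reflecting walls mean $J_0=J_N=0$, and absorbing walls mean $F_0=F_{N+1}=0$. These are the Kirchhoff equations of a ladder network with potentials $F_i$ and currents $J_i$. Step-function profiles give pure power-law kernels.

The continuous counterpart of Eq. (2) is

$$mF-\partial_x\!\left(r^{-1}\partial_xF\right)=p_0,\qquad \hat p=mF/s,\tag{3}$$

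understood in the weak sense, with $\partial_xF=0$ or $F=0$ at the walls. In terms of Riemann–Liouville operators it reads

$$\partial_tp=\partial_x\Big\{v^{-1}\,{}_0D_t^{-\nu(x)}\,\partial_x\big[u^{-1}\,{}_0D_t^{1-\mu(x)}p\big]\Big\}.$$

We write $G(x,y;s)=G(y,x;s)$ for the solution $F$ with $p_0=\delta_y$.

The usual interpretations correspond to the flux $-\mathcal D^{\theta}\partial_x(\mathcal D^{1-\theta}\hat p)$, with $\mathcal D=Ks^{1-\alpha}$ and $0\le\theta\le1$. This is the family

$$m=K^{\theta-1}s^{(1-\theta)\alpha(x)},\qquad r=K^{-\theta}s^{\theta\alpha(x)},\qquad 0<\alpha_-\le\alpha(x)\le\alpha_+\le1 .\tag{4}$$

For $\theta=0$ and a regular lattice, Eq. (2) is the GME of Ref. [3] with Mittag-Leffler waiting times. For $\theta=1$ it is the barrier model of Ref. [9].

### B. Continuum limit

Define the lattice density by $\hat p^a=m^aF_i/s$ on $I_i$, so that its integral over the cell is $\hat P_i$. As in Ref. [6], we pass to the time domain by

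$$p(\cdot,t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}\,\hat p(\cdot,s)\,ds ,\tag{5}$$

where $\mathcal C$ consists of the rays $\arg s=\pm3\pi/4$ joined by an arc to the right of the origin. Appendix A shows that Eq. (5) does invert the Laplace transform, and proves the following statement.

**Result 1.** *For either type of wall, every $p_0$ and every $t>0$,*

$$\int_0^L|p^a(x,t)-p(x,t)|\,dx\le C\,(t^{-9}+e^{t})\,(a+\Delta),\tag{6}$$

*where $C$ depends only on $L$ and on the bounds for $u$ and $v$.*

Sampling profiles of bounded variation gives $\Delta=O(a)$, interfaces included. Step functions made of local averages give $\Delta\to0$ for all measurable profiles. We have not optimized the dependence on $t$.

We shall also need the solution over short distances. Let $R(b,x)=\int_b^xr\,dz$, and let $S_b$ solve the source-free equation with $S_b(b)=0$ and unit value of $r^{-1}S_b'$ at $b$. Then

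$$S_b(x)=R(b,x)+\int_b^xR(z,x)\,m(z)\,S_b(z)\,dz .$$

For $|\arg s|\le3\pi/4$ the values of $r$ lie in a sector of opening at most $3\pi/4$, so $|R(b,x)|$ is comparable to $\int_b^x|r|$. Iteration therefore gives

$$S_b(x)=R(b,x)\,[1+O(\epsilon)],\qquad \epsilon=\int_b^x|m|\,dz\int_b^x|r|\,dz\le1 .\tag{7}$$

## III. Limits of random walks

### A. Constant bond exponent

Multiplying $m$ by a fixed power of $s$ and dividing $r$ by the same power leaves $\hat p$ unchanged. A constant $\nu$ can thus be set to zero. If $\alpha>0$, Eq. (2) with step-function profiles is then the GME of a CTRW. Its jump probabilities are proportional to $1/r_{i-1}$ and $1/r_i$, and its waiting-time law is

$$\hat\psi_i=\left[1+\frac{m_i}{r_{i-1}^{-1}+r_i^{-1}}\right]^{-1}.$$

The limit is the Itô equation in the coordinate $\int v\,dx$.

One might hope to reach variable $\nu$ with more general walks. Consider any sequence of nearest-neighbor CTRWs, on arbitrary lattices, with waiting-time laws that may depend on the site and on the direction of the jump. Let $\hat P^a(I,s|y^a)$ be the transformed probability of being in $I$ after arrival at the site $y^a$ at time zero. We say that the walks converge to Eq. (3) if for each $y\in(0,L)$ there are sites $y^a\to y$ such that

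$$\hat P^a(I,s|y^a)\to s^{-1}\int_Im(x,s)\,G(x,y;s)\,dx\tag{8}$$

for all intervals $I$ and all $s>0$. Convergence in distribution at each time implies Eq. (8).

**Result 2.** *If such walks converge to Eq. (3), then $\nu$ is constant almost everywhere. In the family (4) this means that $\theta=0$ or that $\alpha$ is constant.*

The derivation uses exit-time transforms, in the spirit of Harlamov's theory of continuous semi-Markov processes [13]. Fix $0<b<y<c<L$. Let $h_b^a(s)$ and $h_c^a(s)$ be the transforms of the time at which a walker started at $y^a$ first reaches $\{b^a,c^a\}$, restricted to arrival at the respective site. Both are nonincreasing in $s$. For an interval $I$ at positive distance from $[b,c]$, renewal gives

$$\hat P^a(I|y^a)=h_b^a\,\hat P^a(I|b^a)+h_c^a\,\hat P^a(I|c^a).$$

Choose one such interval on each side. As functions of the starting point, the two limits in Eq. (8) are positive multiples of the source-free solutions satisfying the right and the left wall conditions. The ratio of these solutions is strictly monotone, so the limiting $2\times2$ system is nonsingular. Hence $h_b^a$ and $h_c^a$ converge, and their limits obey $F(y)=h_bF(b)+h_cF(c)$ for every source-free solution $F$. In particular,

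$$h_c=S_b(y)/S_b(c)>0 .\tag{9}$$

Now let $y$ be the midpoint, $c-b=2\ell$, and $q(s)=R(b,y)/R(b,c)$. For $s=1,2$, Eq. (7) and its mirror image give

$$h_c=q+O(\ell^2),\qquad h_b=1-q+O(\ell^2).$$

Neither function can increase with $s$, so $q(2)-q(1)=O(\ell^2)$. Since $q$ is bounded away from $0$ and $1$, the quantity

$$\frac{\int_Ir(x,2)\,dx}{\int_Ir(x,1)\,dx}=\frac{\int_Iv\,2^{\nu}\,dx}{\int_Iv\,dx}$$

differs by $O(\ell^2)$ between adjacent intervals of length $\ell$. It therefore differs by $O(\ell)$ between any two interior intervals of a uniform grid. Lebesgue's differentiation theorem shows that $2^\nu$ is constant almost everywhere, which proves Result 2.

### B. Scaling with a common waiting time

The second refinement of Ref. [3] uses symmetric jumps, a common time scale $\tau\to0$, and the spacing $[2K(x)\tau^{\alpha(x)}]^{1/2}$. If $\alpha$ is continuous and not constant, these walks converge to *no* equation of the form (3).

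Indeed, up to reflection there are $b<y<c$ with $\max_{[b,y]}\alpha<\max_{[y,c]}\alpha$. The probability of exit at $c^a$ is the number of bonds between $b^a$ and $y^a$ divided by the number between $b^a$ and $c^a$. The local density of bonds is of order $\tau^{-\alpha/2}$, so this probability tends to zero. It bounds $h_c^a$ from above, in contradiction with Eq. (9).

## IV. Positivity of the density

### A. The criterion

When $\nu$ varies, no CTRW guarantees that $p\ge0$. The question is decided by the number

$$\Lambda=\operatorname*{ess\,sup}_{\substack{z_1<z_2<z_3\\ z_1<x<z_3}}\big[\mu(x)+\nu(z_1)-\nu(z_2)+\nu(z_3)\big],\tag{10}$$

where the essential supremum is over $(x,z_1,z_2,z_3)\in(0,L)^4$.

**Result 3.**

1. *If $\Lambda\le1$, then $p\ge0$ for all $u$, $v$, $p_0$ and either type of wall.*
2. *If $\Lambda>1$, then for either type of wall there are $u$, $v$ and a point source for which $p$ takes negative values.*
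3. *In the family (4), the choice in statement 2 can be made through $K$ alone. This holds for absorbing walls with any $\theta$, and for reflecting walls with $\theta\ne\frac12,1$. For $\theta=1$ it holds with reflecting walls after two homogeneous layers are attached to the interval.*

In the family (4), $\Lambda\le\alpha_++\theta(\alpha_+-\alpha_-)$, with equality for a layer of order $\alpha_-$ between two layers of order $\alpha_+$. Consequently, *all media with orders in $[\alpha_-,\alpha_+]$ have nonnegative densities if and only if*

$$\alpha_++\theta\,(\alpha_+-\alpha_-)\le1 ,\tag{11}$$

*except for $\theta=\frac12$ between reflecting walls, where no condition is needed* (Sec. VI). For the barrier model the threshold is $2\alpha_+-\alpha_-\le1$.

Failure requires a valley in the profile. If $\alpha$ is monotone or has a single hill, then $\alpha(z_2)\ge\min\{\alpha(z_1),\alpha(z_3)\}$ and $\Lambda\le\alpha_+$. Both profiles solved in Ref. [3] are therefore admissible in every interpretation.

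### B. Sufficiency

We use two standard facts [14]. First, a function on $(0,\infty)$ is the Laplace transform of a nonnegative measure if and only if it is completely monotone (CM), that is, $(-1)^kf^{(k)}\ge0$ for all $k$. This class is closed under products, mixtures and finite pointwise limits, and it contains $e^{-h}$ whenever $h'$ is CM.

Second, let $h$ be analytic off $(-\infty,0]$ and real on $(0,\infty)$, with $\operatorname{Im}h\ge0$ in the upper half-plane. Its Nevanlinna representation gives

$$h'(s)=\beta+\int_{[0,\infty)}(s+z)^{-2}\,\sigma(dz),\qquad \beta\ge0,\quad\sigma\ge0,$$

so $e^{-h}$ is CM. It therefore suffices to control the phase of $G$.

Fix $0<y<x<L$. Let $\nu_L$ and $\nu_R$ be the essential suprema of $\nu$ on $(0,y)$ and $(x,L)$, and let $\nu_M$ be its essential infimum on $(y,x)$. We claim that

$$s^{-\lambda}G(x,y;s)\ \text{ is CM},\qquad \lambda=\max\{\nu_L,\ \nu_R,\ \nu_L-\nu_M+\nu_R\}.\tag{12}$$

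Take a lattice with $\Delta=0$ and with sites $x_k=y$, $x_j=x$. Let $\varphi=\arg s\in(0,\pi)$. The admittance at site $i$, looking to the right, obeys

$$Y_i=m_i+\frac1{r_i+1/Y_{i+1}},$$

with $Y_N=m_N$ for a reflecting wall and $Y_N=m_N+1/r_N$ for an absorbing one. Let $\tilde Y_i$ be the corresponding admittance looking to the left, also including $m_i$.

A sector of opening less than $\pi$ is closed under addition, and $(\mu_++\nu_+)\varphi<\pi$. By induction from the walls, all admittances are nonzero, with phases in $[-\nu_+\varphi,\mu_+\varphi]$. The same induction, restricted to the outer parts, gives

$$\arg Y_j\ge-\nu_R\varphi,\qquad \arg\tilde Y_k\ge-\nu_L\varphi .\tag{13}$$

Normalize the solution with a source at site $k$ by $F_j=1$, so that $J_{j-1}=Y_j$. Moving to the left,

$$F_i=F_{i+1}+r_iJ_i\quad(k\le i<j),\qquad J_{i-1}=J_i+m_iF_i\quad(k<i<j).$$

The strength of the source is $Q=J_k+\tilde Y_kF_k$, and the lattice Green function is $1/Q$.

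The phases of $F_i$, $J_i$ and $Q$ can wind, so we define them by continuation from $s>0$. In the three sums above, the ratios of the second term to the first are

$$r_iY_{i+1},\qquad m_i\,(r_i+1/Y_{i+1}),\qquad \tilde Y_k\,(r_k+1/Y_{k+1}).$$

Each ratio has a phase of modulus at most $(\mu_++\nu_+)\varphi<\pi$, throughout the upper half-plane. Hence no sum vanishes. Moreover, the identity $\ln(A+B)=\ln A+\operatorname{Ln}(1+B/A)$, with the principal logarithm in the last term, shows that the continued phase of each sum lies between the continued phases of its two terms.

It follows by induction that

$$\arg J_i\ge-\nu_R\varphi,\qquad \arg F_i\ge\min\{0,\nu_M-\nu_R\}\,\varphi .\tag{14}$$

Both bounds hold at the start, by Eq. (13). The step for $F$ preserves the second, because $\arg(r_iJ_i)\ge(\nu_M-\nu_R)\varphi$. The step for $J$ preserves the first, because $\arg m_i\ge0$ and $\min\{0,\nu_M-\nu_R\}\ge-\nu_R$.

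Equations (13) and (14) now give $\arg Q\ge-\lambda\varphi$. Thus $h=\ln(s^\lambda Q)$ has nonnegative imaginary part in the upper half-plane, and $s^{-\lambda}/Q$ is CM. By Appendix A, $1/Q\to G(x,y;s)$ for each $s>0$ as the lattice is refined. This proves Eq. (12).

Suppose that $\Lambda\le1$. By Fubini's theorem, for almost every $x$ and all $y<x$ we have $\mu(x)+\nu_L-\nu_M+\nu_R\le1$. Also $\mu(x)+\nu_{L,R}\le\mu_++\nu_+\le1$. Therefore

$$s^{-1}m(x,s)\,G(x,y;s)=u(x)\,s^{-[1-\mu(x)-\lambda]}\cdot s^{-\lambda}G(x,y;s)$$

is a product of CM functions. The case $y>x$ follows by reflection, and $y=x$ by continuity. Integration over $p_0(dy)$ and over any set of $x$ proves statement 1.

### C. Necessity

The transform of a nonnegative function is nonincreasing, so it suffices to violate this property between $s=1$ and $s=2$.

Let $\Lambda>1$. There are distinct points $x_*,z_1,z_2,z_3$ of approximate continuity of $\mu$ and $\nu$ at which the bracket in Eq. (10) exceeds $1+5\varepsilon$, for some $\varepsilon>0$. Up to reflection, $z_1<z_2<x_*<z_3$. Near these points choose sets $A_1,A_2,X,A_3$ of positive measure, lying in disjoint closed subintervals of $(0,L)$, such that

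$$|\nu-\nu(z_j)|\le\varepsilon\ \text{ on }A_j,\qquad|\mu-\mu(x_*)|\le\varepsilon\ \text{ on }X .$$

Place the source $y$ between $A_1$ and $A_2$.

For absorbing walls put $(b,c)=(0,L)$ and $Z_L=Z_R=0$. For reflecting walls let $[b,c]\subset(0,L)$ contain the four sets, and let $Z_L,Z_R$ be the impedances of $(0,b)$ and $(c,L)$ seen from inside. Write $R_j=\int_{A_j}r$, and let $R'$ be the resistance of the rest of $(b,c)$. We shall arrange that, for $s=1,2$,

$$Z_L+Z_R+R'\ \ll\ R_1,R_3\ \ll\ R_2\ \ll\ \Big(\int_b^cm\,dx\Big)^{-1},\tag{15}$$

where $\ll$ means that the ratio can be made arbitrarily small.

With $m$ set to zero on $(b,c)$, the Green function for $y\le x$ would be

$$G_0(x,y)=\frac{[Z_L+R(b,y)]\,[R(x,c)+Z_R]}{R_{\rm tot}},\qquad R_{\rm tot}=Z_L+R(b,c)+Z_R .$$

This formula implies $G_0(x,z)G_0(z,y)\le R_{\rm tot}G_0(x,y)$ for all $z\in(b,c)$. From $G=G_0-\int_b^cG_0\,m\,G$ and $G\ge0$ we obtain

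$$\Big(1-R_{\rm tot}\int_b^cm\,dx\Big)G_0\le G\le G_0 .$$

Under Eq. (15), therefore, $G(x,y)=(R_1R_3/R_2)[1+o(1)]$ uniformly for $x\in X$, and

$$\frac{\hat p(x,2)}{\hat p(x,1)}\ge2^{\,\mu(x_*)+\nu(z_1)-\nu(z_2)+\nu(z_3)-4\varepsilon-1}\,[1+o(1)]>1 .$$

The mass in $X$ must then be negative at some times.

It remains to realize Eq. (15). The admittance of a reflecting outer part is the minimum of $\int(F'^2/r+mF^2)\,dx$ with $F=1$ at its inner end. It increases with $m$ and $1/r$. For thickness $\ell$ and constant coefficients it equals $\sqrt{m/r}\,\tanh(\ell\sqrt{mr})$. With independent amplitudes we first choose $v$ in $(b,c)$, and then take $u$ small inside and large outside. This proves statement 2.

In the family (4), $\Lambda>1$ forces $\theta>0$. A constant $K$ on an outer part gives

$$1/Z\ge\tfrac12K^{\theta-1/2}\tanh(\ell/\sqrt K)\qquad(s=1,2).$$

The cases in statement 3 are handled as follows.

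* **Absorbing walls.** Choose $K$ so that $R'\ll R_1,R_3\ll R_2$, and multiply it by a large constant $\kappa$. The ratios of resistances do not change, while $R_2\int m$ is divided by $\kappa$.
* **Reflecting walls, $\theta<\frac12$.** Use the same $K$ inside, and let $K\to0$ outside. Then $Z_{L,R}\to0$.
* **Reflecting walls, $\theta=1$.** Use the same $K$ inside, and lengthen the outer parts with $\ell=\sqrt K\to\infty$. Again $Z_{L,R}\to0$.
* **Reflecting walls, $\frac12<\theta<1$.** Keep $K=1$ outside, and fix $1\ll\rho_1=\rho_3\ll\rho_2$. Shrink each $A_j$ to measure $w$ and put $K=(w/\rho_j)^{1/\theta}$ there. Then $\rho_j\le R_j\le2\rho_j$, while the capacity of $A_j$ is $O(w^{2-1/\theta})\to0$. On the rest of $(b,c)$ let $K\to\infty$, which removes both the resistance and the capacity.

This completes the proof of Result 3.

### D. Higher dimensions

On a line a particle can leak away only on two sides, which is why just three values of $\nu$ enter Eq. (10). In higher dimensions the leaks can be repeated, and the threshold disappears.

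**Result 4.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain with absorbing boundary, and let $\alpha$ be continuous. The equation $mF-\nabla\cdot(r^{-1}\nabla F)=p_0$, $\hat p=mF/s$, with coefficients (4) gives $p\ge0$ for every $K$ and every bounded $p_0\ge0$ if and only if $\theta=0$ or $\alpha$ is constant.*

Sufficiency is the known semi-Markov representation [7]. We may take $\nu=0$. Then

$$F(x,s)=\mathbb E_x\int_0^\zeta \exp\Big[-\int_0^\sigma m(B_{\sigma'},s)\,d\sigma'\Big]\,p_0(B_\sigma)\,d\sigma ,$$

where $B$ is the diffusion generated by $\nabla\cdot v^{-1}\nabla$ and $\zeta$ is its exit time. Both $F$ and $m/s$ are CM. Necessity is proved in Appendix B.

## V. Example I: Layered systems

### A. Matching conditions

Away from the source, Eq. (3) makes $F$ and $r^{-1}\partial_xF$ continuous. At the border of two homogeneous layers of the family (4), the continuous quantities are therefore

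$$K^{1-\theta}s^{1-(1-\theta)\alpha}\,\hat p\qquad\text{and}\qquad Ks^{1-\alpha}\,\partial_x\hat p .\tag{16}$$

For $\theta=0$ these are the conditions of Refs. [3,8]. By Result 1, the solution matched in this way approximates the lattice density with an error $O(a)$, for every $\theta$.

### B. Negative tail behind a subdiffusive layer

Let $\alpha=\alpha_-$ on $(L_1,L_2)$ and $\alpha=\alpha_+>\alpha_-$ on both sides of it. Take absorbing walls, $\theta>0$, and *any* $K(x)$. Here $\Lambda=\alpha_++\theta(\alpha_+-\alpha_-)<2$. Place the source at $y<L_1$ and observe at $x>L_2$.

We have $G=S_0(y)\tilde S_L(x)/S_0(L)$, where $\tilde S_L$ is the mirror analog of $S_0$, vanishing at $L$. As $s\to0$, Eq. (7) applies on the whole interval with $\epsilon=O(|s|^{\alpha_-})$. The total resistance is dominated by the middle layer. With $V(b,c)=\int_b^cK^{-\theta}dz$ we find, uniformly for $|\arg s|\le3\pi/4$,

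$$\hat p(x,s)=A\,s^{\Lambda-1}\,[1+O(|s|^\gamma)],\qquad A=K(x)^{\theta-1}\,\frac{V(0,y)\,V(x,L)}{V(L_1,L_2)},$$

where $\gamma=\min\{\alpha_-,\theta(\alpha_+-\alpha_-)\}$.

Use Eq. (5) with an arc of radius $1/t$. The part of the contour outside a fixed small disk contributes an exponentially small amount, by the bounds of Appendix A. Hankel's formula then gives

$$p(x,t)=\frac{A}{\Gamma(1-\Lambda)}\,t^{-\Lambda}+O(t^{-\Lambda-\gamma}),\qquad t\to\infty .\tag{17}$$

The coefficient changes sign exactly at the threshold (11). For $\Lambda>1$ the density behind the layer is negative at all sufficiently long times, whatever $K$ is. This happens for *every* subdiffusive layer between two normally diffusing media, $\alpha_+=1$, as soon as $\theta>0$.

The mechanism is simplest for $\theta=1$. The flux through the layer is a fractional derivative of the density difference across it. The fractional derivative of a short pulse has a negative tail, so the layer later draws back particles that the wall has already absorbed.

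## VI. Example II: Stratonovich form with arbitrary $\alpha(x)$

For $\theta=\frac12$ we have $m=r$. The usual change of variable for the Stratonovich equation can be made at each fixed $s>0$:

$$\xi(x,s)=\int_0^x\frac{s^{\alpha(z)/2}}{\sqrt{K(z)}}\,dz .$$

It turns the source-free Eq. (3) into $\partial_\xi^2F=F$. Let $\xi_<$ and $\xi_>$ be the smaller and the larger of $\xi(x,s)$ and $\xi(y,s)$, and let $\xi_L=\xi(L,s)$. Between reflecting walls, for all measurable $\alpha$ and $K$,

$$\hat p(x,s)=\frac{s^{\alpha(x)/2-1}}{\sqrt{K(x)}}\;\frac{\cosh\xi_<\,\cosh(\xi_L-\xi_>)}{\sinh\xi_L}.\tag{18}$$

The last factor equals

$$\tfrac12\,e^{-(\xi_>-\xi_<)}\big(1+e^{-2\xi_<}\big)\big(1+e^{-2(\xi_L-\xi_>)}\big)\sum_{k\ge0}e^{-2k\xi_L}.$$

Every exponent is minus a positive mixture of the powers $s^{\alpha(z)/2}$, whose derivatives are CM. Hence $\hat p$ is CM and $p\ge0$ for every profile. This is the exception stated after Eq. (11). Between absorbing walls the same equation has the negative tail (17) when $3\alpha_+-\alpha_->2$.

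For the linear profile $\alpha=\alpha_0+\alpha_1x$ with $K=K_0\tau^{-\alpha(x)}$, whose Itô solution involves Bessel and Meijer functions [3], Eq. (18) is elementary:

$$\xi(x,s)=\frac{2\big[(\tau s)^{\alpha(x)/2}-(\tau s)^{\alpha_0/2}\big]}{\alpha_1\sqrt{K_0}\,\ln(\tau s)} .$$

## VII. Conclusions

The continuum limit of Ref. [3] extends, with an explicit error, to irregular lattices with measurable site and bond memory. The limits fall into three classes. Those with a constant bond exponent are limits of nearest-neighbor CTRWs. Those with a variable bond exponent and $\Lambda\le1$ are not, yet their densities are nonnegative in one dimension. Those with $\Lambda>1$ give negative densities in suitable media. In higher dimensions, with a variable order, only the Itô form is nonnegative in all media. For variable order, the choice of interpretation thus decides whether the equation describes a probability at all.

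Some questions remain open. The criterion concerns all $K$ at once, and an individual medium with $\Lambda>1$ may still have a nonnegative density. For $\theta=1$ on a fixed reflecting interval we have shown that $\Lambda\le1$ is sufficient, but not that it is necessary. In higher dimensions we have treated only absorbing boundaries.

## Appendix A: Estimates for the continuum limit

We combine a sectorial energy estimate with the duality argument familiar from finite elements. Let $\mathcal H$ be $H^1(0,L)$ for reflecting walls and $H_0^1(0,L)$ for absorbing walls. Equation (3) means

$$\langle F,w\rangle:=\int_0^L\big(r^{-1}F'w'+mFw\big)\,dx=\int w\,dp_0\qquad(w\in\mathcal H).$$

Extend the lattice values $F_i$ to a function $F^a\in\mathcal H$ by $(F^a)'=-r^aJ_i$ on $(x_i,x_{i+1})$. Summation by parts turns Eq. (2) into

$$\langle F^a,w\rangle_a:=\int_0^L\frac{(F^a)'w'}{r^a}\,dx+\sum_im_iF_i\,w(x_i)=\sum_iP_i(0)\,w(x_i).$$

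For $\varphi=\arg s\in(-\pi,\pi)$, the values of $m$ and $1/r$ lie in one sector of opening at most $|\varphi|$. After a rotation by its bisector, their real parts are at least $\cos(\varphi/2)$ times their moduli. Both forms are thus coercive. The Lax–Milgram lemma gives unique solutions, analytic in $s$ off $(-\infty,0]$.

**Bounds.** Let $|s|\ge1$ and $|\varphi|\le3\pi/4$. Put

$$E=\int_0^L\big(|F'|^2/|r|+|m||F|^2\big)\,dx .$$

For the lattice, use $r^a$ and $m^a$, with $F_i$ in place of $F$ on $I_i$ in the second term. The following estimates hold in both cases. Testing with $\bar F$ gives $E\le C\max|F|$. On the other hand,

$$\max|F|^2\le2\min|F|^2+2L\int|F'|^2dx\le C|s|^{\nu_+}E .$$

Therefore

$$\max|F|+E\le C|s|^{\nu_+},\qquad \|\hat p\|_{L^1}\le\frac1{|s|}\Big(E\int|m|\,dx\Big)^{1/2}\le C|s|^{-1/2}.\tag{A1}$$

The flux $F'/r$ has total variation at most $1+C|s|^2$ and $L^2$ norm at most $C|s|$. It is thus bounded by $C|s|^2$, and

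$$|F'|\le C|s|^3 .\tag{A2}$$

**Inversion.** By Cauchy's theorem the radius of the arc in Eq. (5) is arbitrary. The radius $1/t$ and Eq. (A1) give $\|p(\cdot,t)\|_{L^1}\le Ct^{-1/2}$ for $t\le1$. Small radii show that $p$ grows more slowly than any exponential. Fubini's theorem and Cauchy's formula then show that its Laplace transform is $\hat p(\cdot,s)$ for all $s>0$.

**Error.** Test both equations with $G_z=G(\cdot,z;s)$. Since $\langle w,G_z\rangle=w(z)$,

$$F^a(z)-F(z)=\big[\langle F^a,G_z\rangle-\langle F^a,G_z\rangle_a\big]+\Big[\sum_iP_i(0)\,G_z(x_i)-\int G_z\,dp_0\Big].$$

The second bracket is at most $a\max|G_z'|$ in modulus. The first is at most

$$\Big\|\frac1r-\frac1{r^a}\Big\|_{L^1}\max|(F^a)'G_z'|+\|m-m^a\|_{L^1}\max|F^aG_z|+a\,\|m^a\|_{L^1}\max|(F^aG_z)'| .$$

The two differences of coefficients are at most $C|s|^2\Delta$. Equations (A1) and (A2), applied also to $G_z$, give

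$$\max|F^a-F|\le C|s|^8(a+\Delta),\qquad \|\hat p^a-\hat p\|_{L^1}\le C|s|^8(a+\Delta).$$

Integration along $\mathcal C$, with an arc of radius one, yields Eq. (6). At any fixed $s>0$ the same proof gives $F^a\to F$ uniformly, with constants depending on $s$. This is the convergence used in Sec. IV B.

## Appendix B: Negative densities in higher dimensions

Let $\theta>0$ and let $\alpha$ be continuous and not constant. For bounded $p_0$, the energy estimate gives $E\le C\|F\|_{L^2}\le CE^{1/2}$. Hence $\|\hat p\|_{L^1}\le C|s|^{-1/2}$ again, and Eq. (5) applies. We build a high-contrast medium that acts as a resistor network, and compare $s=1$ with $s=2$.

Choose balls $\Omega_1,\Omega_2$ with disjoint closures in $\Omega$, such that $\nu\le\nu_1$ on $\Omega_1$ and $\nu\ge\nu_2>\nu_1$ on $\Omega_2$. Fix an integer $n$ with $n(\nu_2-\nu_1)>1$.

Lay $n+1$ disjoint thin wires side by side, starting on $\partial\Omega$, crossing $\Omega_2$ and ending in $\Omega_1$. Wire $j=0,\dots,n$ consists of an outer piece $O_j$, a short piece $H_j\subset\Omega_2$ and an inner piece $D_j$. Join $D_{j-1}$ to $D_j$ by a rung $T_j\subset\Omega_1$. This arrangement has no crossings, so it is also possible for $d=2$. We take all pieces, and their connected union $W$, to be Lipschitz domains.

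Put $K=\kappa\,k^{1/\theta}$, where

$$k=\begin{cases}1/\varepsilon&\text{on }O_j\text{ and }D_j,\\ 1&\text{on }H_j,\\ \eta&\text{on }T_j,\\ \varepsilon&\text{on }\Omega\setminus W.\end{cases}$$

Let $p_0$ be uniform on $D_0$. As $\kappa\to\infty$ the capacity term drops out, and $\kappa^\theta F$ converges in $H_0^1(\Omega)$ to the solution $\Phi_\varepsilon\ge0$ of

$$-\nabla\cdot(ks^{-\nu}\nabla\Phi_\varepsilon)=p_0 .$$

Next let $\varepsilon\to0$. Testing with $\Phi_\varepsilon$ and using the Poincaré inequality on $W$ bounds $\int_\Omega k|\nabla\Phi_\varepsilon|^2$. Thus $\Phi_\varepsilon$ is bounded in $H^1(W)$, and each weak limit vanishes on $O_j$ and equals a constant $U_j$ on $D_j$.

Any function in $H^1(W)$ that vanishes on the $O_j$ and is constant on the $D_j$ extends to a test function in $H_0^1(\Omega)$. For such a test function, the region $\Omega\setminus W$ contributes only $O(\sqrt\varepsilon)$. The limit therefore solves the Kirchhoff equations of a network with unit current injected at node $0$. Node $j$ is grounded through a conductance $f_j(s)$ and joined to node $j-1$ by a conductance $\eta g_j(s)$.

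These conductances are the minimal energies of $H_j$ and $T_j$ at unit potential difference. They are monotone in the conductivity, so

$$f_j(2)\le2^{-\nu_2}f_j(1),\qquad g_j(2)\ge2^{-\nu_1}g_j(1).$$

Finally, as $\eta\to0$ the tridiagonal Kirchhoff system gives

$$U_n=\frac{\eta^n}{f_0}\prod_{j=1}^n\frac{g_j}{f_j}\,[1+O(\eta)],\qquad \frac{U_n(2)}{U_n(1)}\ge2^{\,\nu_2+n(\nu_2-\nu_1)}\,[1+O(\eta)]>2 .$$

Fix $\eta$ small, then $\varepsilon$ small, then $\kappa$ large, so that $\int_{D_n}F(x,2)\,dx>2\int_{D_n}F(x,1)\,dx$. On $D_n$ the amplitude $u$ is constant, $F\ge0$ and $2^\mu\ge1$. Hence

$$\int_{D_n}\hat p(x,2)\,dx>\int_{D_n}\hat p(x,1)\,dx ,$$

which is impossible if $p\ge0$. This completes the proof of Result 4.
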